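\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{rmk}[defi]{Remark}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem{ex}[defi]{Example}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{On the roots of the $b$-function in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a non-zero-divisor in a smooth algebra over a perfect field of
characteristic $p>0$. Bitoun proved that the roots of the $b$-function of $f$
are the negatives of the $F$-jumping exponents of $f$ lying in
$(0,1]\cap\Z_{(p)}$. We give a short proof from the definitions. Expanding
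$1/(f-t)$ as a geometric series reduces the functional equation to integer
exponents. At level $q=p^e$, the exponents which obstruct it are the integers
$q\lambda-\mu$, where $\lambda$ and $\mu$ are $F$-jumping exponents in $(0,1]$.
The theorem follows because $q$ tends to $0$ in $\Z_p$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{The complex case}
The Bernstein-Sato polynomial of a non-constant complex polynomial $f$ generates
the ideal of those $b(s)$ for which
\begin{equation}\label{eq:functional}
b(s)f^s=P(s)f^{s+1} \tag{$\star$}
\end{equation}
can be solved by a differential operator $P(s)$ depending polynomially on $s$.
It is non-zero by \cite{Ber}, and its roots are negative and rational by
\cite{Kas}. By \cite{ELSV}, they include the negatives of the jumping
coefficients of $f$ in $(0,1]$.

\subsection*{Positive characteristic}
Building on work of Musta\c{t}\u{a} \cite{Mus}, Bitoun \cite{Bit} attached to a
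function $f$ in characteristic $p$ an ideal $b_f$ of locally constant functions
on $\Z_p$, called its $b$-function. The common zeros of these functions are the
roots of $b_f$. The purpose of this note is to give a simple proof of his main
result (\cite[Theorems C, D and 2.4.1]{Bit}).

\begin{MainThm}[Bitoun]\label{main:roots}
Let $R$ be a smooth algebra over a perfect field $k$ of characteristic $p>0$,
let $f\in R$ be a non-zero-divisor, and let $\Lambda$ be the set of $F$-jumping
exponents of $f$ in $(0,1]$. The set of roots of $b_f$ is
$\{-\mu \mid \mu\in\Lambda\cap\Z_{(p)}\}$. It is a finite set of rational numbers
in $[-1,0)$.
\end{MainThm}

The condition on $f$ holds for every non-constant function on a connected smooth
affine variety. Zero-divisors only contribute the additional root $0$, see
Remark \ref{rmk:zerodivisor}.

The proof has two steps. The first shows that a function $b$ lies in $b_f$
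exactly when, for all large powers $q$ of $p$, it vanishes on
\[
J_q:=\{n\in\Z \mid 0\le n<q,\ f^n\notin \operatorname{End}_{R^q}(R)\cdot f^{n+1}\}.
\]
The second computes these sets.

\begin{MainThm}\label{main:jumps}
For every power $q$ of $p$, we have
$J_q=\Z\cap\{q\lambda-\mu \mid \lambda,\mu\in\Lambda\}$.
\end{MainThm}

As $q$ grows, $q\lambda-\mu$ tends $p$-adically to $-\mu$. Since $\Lambda$ is
finite, Theorem \ref{main:roots} follows in a few lines.

\subsection*{Further comments}

\subsubsection*{Relation to earlier proofs}
The proof in \cite{Bit} starts from Musta\c{t}\u{a}'s explicit eigenbases for the
Euler operators, and from the discreteness and rationality of the $F$-jumping
exponents \cite{BMS1}. It then computes a direct limit, using a periodicity lemma
on base $p$ expansions and a unit $F$-module structure.

Quinlan-Gallego \cite{QG} extended the theory to ideals and described the roots
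as $p$-adic limits of elements of the $J_q$. The work closest to ours is that of
Jeffries, N\'u\~nez-Betancourt and Quinlan-Gallego \cite{JNQ}, who take this
description as their definition and simplify the arguments. They also obtain the
functional equation \eqref{eq:functional} in characteristic $p$, by constructing
a module $C(\Z_p,R[1/f])f^s$ and identifying it with the localised graph module.
Takeuchi \cite{Tak} has recently treated coefficients in unit $F$-modules. These
three papers are more general than the present one. In each of them, the
finiteness of the roots, their rationality and the comparison with jumping
exponents are separate theorems.

We shorten both halves of this route. The passage from the $D$-module to the sets
$J_q$ is made by one geometric series, so there is no eigenbasis to find, no
module generated by a formal symbol $f^s$ to construct and no direct limit to
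compute. The passage from $J_q$ to the roots is one $p$-adic limit, which gives
rationality, the bounds and the comparison together. It uses neither periodic
digit expansions nor a shift map on the set of roots, and it does not assume that
the $F$-jumping exponents are rational.

\subsubsection*{Sources of the ingredients}
What we offer as new is the route rather than the intermediate statements.
Proposition \ref{prop:equation} and Corollary \ref{cor:criterion} are known in
substance from \cite{Mus,QG,JNQ}; we derive them from the classical dictionary
between sequences and generating series. Theorem \ref{main:jumps} combines two
known facts: $J_q$ consists of the integers $\lceil q\lambda\rceil-1$
(\cite[Theorem 6.7]{Mus}, see also \cite{MTW}), and $\Lambda$ is stable under
multiplication by $p$ modulo $\Z$ (\cite[Proposition 3.4]{BMS1}). The idea that
the leading term of such an integer is a threshold while its constant term is a
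root goes back, for the complex Bernstein-Sato polynomial, to \cite{MTW,BuMS}.

The facts on test ideals in Subsection \ref{sub:test} come from
\cite{ABL,BMS1,BMS2}. The finiteness of $\Lambda$ is obtained by the degree bound
of \cite{BMS1}, in the form due to Anderson and Blickle \cite{And,Bli}. We prove
all of these, so that no result on test ideals or $b$-functions is quoted.

\subsubsection*{Frobenius structure}
The unit $F$-module structure found in \cite[Theorem 2.3.4]{Bit} is of
independent interest. It is neither used nor reproved here.

\section{Construction}

Throughout, $k$ is a perfect field of characteristic $p>0$, $R$ is a smooth
$k$-algebra and $f\in R$. The letters $q,q'$ denote powers of $p$, and $0\in\N$.
We write $D_R$ for the ring of Grothendieck differential operators of $R$ over
$k$, $R^q$ for the subring of $q$-th powers, and
$E_q:=\operatorname{End}_{R^q}(R)$. We rely on four classical facts.
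\begin{itemize}
\item $D_R$ is the increasing union of the rings $E_q$ (\cite{Yek}).
\item $R$ is reduced, and is a finitely generated projective $R^q$-module
(\cite{Kun}).
\item For $n\in\N$, the binomial coefficient $\binom{n}{p^e}$ is congruent modulo
$p$ to the $e$-th base $p$ digit of $n$ (Lucas).
\item If $I$ is an ideal of a Noetherian ring, each element of $\bigcap_nI^n$ is
killed by $1-a$ for some $a\in I$ (Krull).
\end{itemize}

\subsection{The $b$-function}
We recall the definitions of \cite{Bit}. Call a function on $\N$ \emph{periodic}
if some power of $p$ is a period of it. Let $A$ be the $k$-algebra of functions
$\N\to k$ generated by the $\binom{s}{p^e}\colon n\mapsto\binom{n}{p^e}$, for
$e\ge0$. These are the digit functions, and every map $\F_p^e\to k$ is
polynomial. Hence $A$ consists of all periodic functions $\N\to k$. A function of
period $q$ extends to $\Z_p$ through $\Z_p/q\Z_p=\Z/q\Z$, and in this way $A$ is
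the algebra of locally constant functions $\Z_p\to k$.

Consider the $D_{R[t]}$-module $B_f:=R[t][\frac1{f-t}]/R[t]$, and the class
$\delta\in B_f$ of $\frac1{f-t}$. Let $\partial_t^{[m]}$ be the $R$-linear
operator $t^j\mapsto\binom jm t^{j-m}$, and put
$\nu_e:=\partial_t^{[p^e]}t^{p^e}$.

\begin{defi}\label{def:b}
Let $M_f:=D_R[\nu_e;e\ge0]\cdot\delta\subset B_f$ and $N_f:=M_f/tM_f$. Let $A$
act on $N_f$ with $\binom{s}{p^e}$ acting as $-\nu_e$. The \emph{$b$-function}
$b_f$ is the annihilator of $N_f$ in $A$. A \emph{root} of $b_f$ is a point of
$\Z_p$ at which every element of $b_f$ vanishes.
\end{defi}

The next proof shows in passing that $N_f$ is a well-defined $A$-module.

\subsection{The functional equation at the integers}

\begin{prop}\label{prop:equation}
A function $b\in A$ lies in $b_f$ if and only if there is a periodic function
$P\colon\N\to D_R$ such that
\[
b(n)f^n=P(n)\cdot f^{n+1}\quad\text{for all }n\in\N.
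\]
\end{prop}

\begin{proof}
In the ring of Laurent series $L:=R((t^{-1}))$ we have
\[
\frac1{f-t}=-\sum_{n\ge0}f^nt^{-n-1},
\]
so $R[t][\frac1{f-t}]\subset L$. Let $D_R$ and the $\partial_t^{[m]}$ act on $L$
term by term. For $q$ large, each such operator $\theta$ commutes with $R^q$ and
with $t^q$. (For $\partial_t^{[m]}$, the identity $(1+x)^{j+q}=(1+x)^j(1+x^q)$ in
$\F_p[[x]]$ gives $\binom{j+q}m\equiv\binom jm$ for $j\in\Z$ and $q>m$.) Thus
$\theta(h/(f-t)^q)=\theta(h)/(f-t)^q$ for $h\in R[t]$ and $q$ large, which is the
usual action of $\theta$ on the localisation. So the embedding
$B_f\subset L/R[t]$ respects all our operators.

Identify a sequence $u\colon\N\to R$ with $-\sum_n u(n)t^{-n-1}\in L/R[t]$. For
$\theta\in D_R$ we then have
\[
\delta(n)=f^n,\qquad (\theta u)(n)=\theta\cdot u(n),\qquad (tu)(n)=u(n+1),\qquad
(-\nu_eu)(n)=\binom n{p^e}u(n).
\]
The last formula holds because $\nu_e$ multiplies $t^{-n-1}$ by
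$\binom{p^e-n-1}{p^e}=(-1)^{p^e}\binom n{p^e}$, and $(-1)^{p^e}=-1$ in $k$.

Therefore $A$ acts by pointwise multiplication, and $M_f$ is the set of sequences
$n\mapsto P(n)\cdot f^n$ with $P\colon\N\to D_R$ periodic. The shift permutes the
periodic functions, so $tM_f$ is the submodule of sequences
$n\mapsto P(n)\cdot f^{n+1}$ with $P$ periodic. Finally $b$ commutes with every
such $P$. Hence it kills $M_f/tM_f$ if and only if $b\delta\in tM_f$.
\end{proof}

Recall that $J_q$ is the set of integers $0\le n<q$ with
$f^n\notin E_q\cdot f^{n+1}$.

\begin{cor}\label{cor:criterion}
A function $b\in A$ lies in $b_f$ if and only if it vanishes on $J_q$ for all
large $q$.
\end{cor}

\begin{proof}
Let $b\in b_f$, with $P$ as in Proposition \ref{prop:equation}. For $q$ large,
the finitely many values of $P$ lie in $E_q$. If $b(n)\ne0$, then
$f^n=b(n)^{-1}P(n)\cdot f^{n+1}$, so $n\notin J_q$.

Conversely, let $q$ be a period of $b$ such that $b$ vanishes on $J_q$. For each
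$0\le n<q$ there is $P(n)\in E_q$ with $b(n)f^n=P(n)\cdot f^{n+1}$; when
$n\in J_q$, take $P(n)=0$. Extend $P$ to $\N$ with period $q$. The equation then
holds for all $n$, because $E_q$ commutes with $f^q$.
\end{proof}

\section{Test ideals and the roots}

From now on $f$ is a non-zero-divisor.

\subsection{Preliminaries on test ideals}\label{sub:test}
For an ideal $I$ of $R$, let $I^{[q]}$ be the ideal generated by the $q$-th powers
of its elements. For an ideal $K$, let $K^{[1/q]}$ be the intersection of the
ideals $I$ such that $K\subset I^{[q]}$.

Given $q$, choose a dual basis of the projective $R^q$-module $R$. This gives
finitely many $u_i\in R$ and additive maps $\phi_i\colon R\to R$ such that
\[
\phi_i(r^qg)=r\phi_i(g)\quad\text{and}\quad g=\sum_iu_i\phi_i(g)^q
\qquad(r,g\in R).
\]

\begin{lmm}\label{lmm:root}
Let $I,K$ be ideals and $g,h$ elements of $R$.
\begin{enumerate}
\item\label{it:gen} If a set $S$ generates $K$, then $\bigcup_i\phi_i(S)$
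generates $K^{[1/q]}$. Moreover, $K^{[1/q]}\subset I$ if and only if
$K\subset I^{[q]}$.
\item\label{it:comp} $(gK^{[1/q']})^{[1/q]}=(g^{q'}K)^{[1/qq']}$.
\item\label{it:E} $g\in E_q\cdot h$ if and only if
$(g)^{[1/q]}\subset(h)^{[1/q]}$.
\end{enumerate}
\end{lmm}

\begin{proof}
(\ref{it:gen}) By the two displayed identities, an element lies in $I^{[q]}$ if
and only if all its images under the $\phi_i$ lie in $I$. Apply this to the
elements of $S$.

(\ref{it:comp}) The first half of (\ref{it:gen}) gives
$gK^{[1/q']}=(g^{q'}K)^{[1/q']}$. By the second half, each side of
(\ref{it:comp}) is then contained in $I$ if and only if
$g^{q'}K\subset I^{[qq']}$.

(\ref{it:E}) For $\theta\in E_q$ we have $\theta(h)=\sum_i\theta(u_i)\phi_i(h)^q$.
Conversely, $x\mapsto\sum_ir_i\phi_i(x)^q$ belongs to $E_q$ for any $r_i\in R$.
Hence $E_q\cdot h=((h)^{[1/q]})^{[q]}$, and (\ref{it:gen}) applies.
\end{proof}

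\begin{defi}
For real $\lambda\ge0$, the \emph{test ideal} $\tau(f^\lambda)$, written
$\tau(\lambda)$ below, is
\[
\tau(\lambda):=\bigcup_q\,(f^{\lceil\lambda q\rceil})^{[1/q]}.
\]
A number $\lambda>0$ is an \emph{$F$-jumping exponent} if
$\tau(\lambda')\ne\tau(\lambda)$ for all $0\le\lambda'<\lambda$. We denote by
$\Lambda$ the set of $F$-jumping exponents in $(0,1]$.
\end{defi}

Since $R^{[1/p]}=R$, Lemma \ref{lmm:root}(\ref{it:comp}) gives
$(f^n)^{[1/q]}=(f^{pn})^{[1/pq]}$. As
$\lceil\lambda pq\rceil\le p\lceil\lambda q\rceil$, the union is increasing, so
it equals its term of index $q$ for all large $q$. Clearly $\tau(0)=R$, and
$\tau$ is non-increasing.

Now apply Lemma \ref{lmm:root}(\ref{it:comp}) to $g=f^n$ and
$K=(f^{\lceil\mu q'\rceil})$, with $q'$ large. We obtain
\begin{equation}\label{eq:scaling}
\tau\Big(\frac{n+\mu}q\Big)=\big(f^n\,\tau(\mu)\big)^{[1/q]}
\qquad(n\in\N,\ \mu\ge0).
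\end{equation}
In particular, $\tau(n/q)=(f^n)^{[1/q]}$.

\begin{lmm}\label{lmm:interval}
For $0\le x<y$, we have $\tau(x)\ne\tau(y)$ if and only if $(x,y]$ contains an
$F$-jumping exponent.
\end{lmm}

\begin{proof}
The ``if'' part follows from monotonicity. For the converse, put
$I:=\bigcup_q\tau(1/q)$. Then $f\in I^{[q]}\subset I^q$ for every $q$. As $f$ is a
non-zero-divisor, Krull's theorem gives $I=R$. So $\tau(\epsilon)=R$ for some
$\epsilon>0$.

Let $\lambda$ be the infimum of the $z\ge0$ with $\tau(z)=\tau(y)$. Choose $q$
such that $\tau(\lambda)=(f^n)^{[1/q]}$, where $n=\lceil\lambda q\rceil$. By
\eqref{eq:scaling}, $\tau$ takes the same value at $\lambda$ and at
$(n+\epsilon)/q>\lambda$. Hence the infimum is attained. If $\tau(x)\ne\tau(y)$,
it follows that $\lambda$ is an $F$-jumping exponent in $(x,y]$.
\end{proof}

\begin{lmm}\label{lmm:finite}
The set $\Lambda$ is finite.
\end{lmm}

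\begin{proof}
Let $x_1,\dots,x_m$ generate the $k$-algebra $R$, and let $V_d\subset R$ be the
$k$-span of the monomials of degree at most $d$ in them. Take the maps $\phi_i$
for $q=p$. Choose $c\in\N$ such that $V_c$ contains the finitely many elements
$\phi_i(f^ax^\beta)$ with $0\le a,\beta_1,\dots,\beta_m<p$. A monomial of degree
at most $2c$ can be written $x^{p\alpha+\beta}$, with such a $\beta$ and with
$|\alpha|\le c$. For $\kappa\in k$ and $0\le a<p$,
\[
\phi_i(f^a\kappa x^{p\alpha+\beta})=\kappa^{1/p}x^\alpha\phi_i(f^ax^\beta)\in V_{2c}.
\]
So $V:=V_{2c}$ contains $1$ and satisfies $\phi_i(f^aV)\subset V$.

By \eqref{eq:scaling} and Lemma \ref{lmm:root}(\ref{it:gen}), if $\tau(\mu)$ is
generated by elements of $V$, then so is $\tau((a+\mu)/p)$ for $0\le a<p$.
Starting from $\tau(0)=R$, we reach every $\tau(n/q)$ with $0\le n<q$, and hence
every $\tau(\lambda)$ with $\lambda<1$. These ideals form a chain, and each is
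determined by its intersection with the finite-dimensional space $V$. There are
thus finitely many of them. Distinct $F$-jumping exponents have distinct test
ideals, so $\Lambda$ is finite.
\end{proof}

\subsection{The roots and the $F$-jumping exponents}
We first prove Theorem \ref{main:jumps}.

\begin{prop}\label{prop:jumps}
The elements of $J_q$ are the integers of the form $q\lambda-\mu$ with
$\lambda,\mu\in\Lambda$.
\end{prop}

\begin{proof}
An integer of this form lies strictly between $-1$ and $q$, so we need only
consider $0\le n<q$. By Lemma \ref{lmm:root}(\ref{it:E}), $n\in J_q$ if and only
if $\tau(\frac nq)\ne\tau(\frac{n+1}q)$. By Lemma \ref{lmm:interval}, this means
that some $\lambda\in\Lambda$ equals $\frac{n+\mu}q$ with $\mu\in(0,1]$. Such a
$\mu$ is automatically in $\Lambda$. Indeed, if $\tau(\mu')=\tau(\mu)$ with
$0\le\mu'<\mu$, then $\tau(\frac{n+\mu'}q)=\tau(\lambda)$ by \eqref{eq:scaling},
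contradicting $\lambda\in\Lambda$.
\end{proof}

This determines the ideal $b_f$ itself.

\begin{thm}\label{thm:ideal}
A function $b\in A$ lies in $b_f$ if and only if $b(-\mu)=0$ for all
$\mu\in\Lambda\cap\Z_{(p)}$.
\end{thm}

\begin{proof}
Let $b\in b_f$ and $\mu\in\Lambda\cap\Z_{(p)}$. Infinitely many $q$ are congruent
to $1$ modulo the denominator of $\mu$. For these, $q\mu-\mu$ is an integer, so it
lies in $J_q$ by Proposition \ref{prop:jumps}. Taking such a $q$ large, we get
$b(-\mu)=b(q\mu-\mu)=0$ by Corollary \ref{cor:criterion}.

Now let $b\notin b_f$. By Corollary \ref{cor:criterion}, for infinitely many $q$
there is $n_q\in J_q$ with $b(n_q)\ne0$. By Proposition \ref{prop:jumps} and Lemma
\ref{lmm:finite}, a single pair $\lambda,\mu\in\Lambda$ satisfies
\[
n_q=q\lambda-\mu
\]
for infinitely many of these $q$. Any two of these equations show that $\lambda$
and $\mu$ are rational. So, along these $q$, the integers $n_q$ converge to $-\mu$
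in $\Q_p$. Hence $\mu\in\Q\cap\Z_p=\Z_{(p)}$, and $b(-\mu)\ne0$ because $b$ is
locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:roots}]
The set $Z:=\{-\mu\mid\mu\in\Lambda\cap\Z_{(p)}\}$ lies in $\Q\cap[-1,0)$ and is
finite by Lemma \ref{lmm:finite}. By Theorem \ref{thm:ideal}, its points are
roots of $b_f$. If $z\in\Z_p\setminus Z$, then for $q$ large the indicator
function of $z+q\Z_p$ vanishes on $Z$, and therefore lies in $b_f$. So $z$ is not
a root.
\end{proof}

\begin{rmk}\label{rmk:zerodivisor}
The hypothesis that $f$ is a non-zero-divisor is implicit in
\cite[Theorem 2.4.1]{Bit}, and it is necessary. Since $R$ is a finite product of
domains, a zero-divisor has the form $f=(0,f_1)$ in a decomposition
$R=R_0\times R_1$, with $R_0\ne0$ and $f_1$ a non-zero-divisor of $R_1$. Then $f$
and $f_1$ have the same $F$-jumping exponents, while
$J_q(f)=J_q(f_1)\cup\{0\}$. Corollary \ref{cor:criterion} holds for every $f$, so
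the roots of $b_f$ are those listed in Theorem \ref{main:roots} together with $0$.
\end{rmk}

\section{Examples}

The two exponents in Theorem \ref{main:jumps} need not be equal. The following
examples show two ways in which they can differ.

\begin{ex}
Let $f=x^3\in\F_2[x]$. Then $\tau(\lambda)=(x^{\lfloor3\lambda\rfloor})$ and
$\Lambda=\{\frac13,\frac23,1\}$. For $q=2^e$,
\[
J_q=\Big\{\frac q3-\frac13,\ \frac{2q}3-\frac23,\ q-1\Big\}\ \ (e\text{ even}),
\qquad
J_q=\Big\{\frac q3-\frac23,\ \frac{2q}3-\frac13,\ q-1\Big\}\ \ (e\text{ odd}).
\]
The roots are $-\frac13$, $-\frac23$ and $-1$. The exponent $\mu$ paired with a
given $\lambda$ varies with $e$, which accounts for the ambiguity noted in
\cite[Remark 2.3.5]{Bit}.
\end{ex}

\begin{ex}
Let $f=x^2+y^3\in\F_p[x,y]$ with $p\ge5$, and let $q\ge p$. The set $\Lambda$ is
computed in \cite[Example 3.4]{Mus}. If $p\equiv1\pmod3$, then
$\Lambda=\{\frac56,1\}$. So $J_q=\{\frac56q-\frac56,\ q-1\}$, and the roots are
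$-\frac56$ and $-1$.

If $p\equiv2\pmod3$, then $\Lambda=\{\lambda,1\}$ with
$\lambda=\frac{5p-1}{6p}$. Now $q\lambda$ is an integer, so
$J_q=\{q\lambda-1,\ q-1\}$. Both elements tend $p$-adically to $-1$, which is the
only root.
\end{ex}

\end{document}
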